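```latex
\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{latexsym}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\qed}{~$\Box$}
\newcommand{\lcov}{\mathrm{cov}^{\ell}_o}

\begin{document}

\title{Odd List Edge-Coverings of Simple Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph is {\em odd} if all its degrees are odd. Suppose that every edge of a graph $G$ has a list of colors. An {\em odd list covering} consists of one odd subgraph for each color, made of edges whose lists contain that color, such that these subgraphs together cover $E(G)$. Without lists, three odd subgraphs cover any simple graph, by a theorem of M\'atrai. With lists, multigraphs of maximum degree $\Delta$ can require lists of size $\Omega(\log\Delta)$. We prove that lists of size $O(\log^*\Delta)$ suffice for every simple graph, where $\log^*$ is the iterated logarithm. We also prove that lists of constant size suffice when every color available at a vertex is available on more than $\ln\Delta$ edges there. Whether a constant suffices for all simple graphs is left open.
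\end{abstract}

\section{Introduction}

All graphs in this paper are finite. A {\em graph} is simple, while a {\em multigraph} may have parallel edges but no loops. A subgraph is {\em odd} if each of its vertices has odd degree in it; the empty subgraph counts as odd. We write $\log^* x$ for the number of times that $\ln$ must be applied to $x$ to obtain a number at most $1$.

Pyber \cite{Pyber} proved that the edges of every graph can be partitioned into four odd subgraphs. If the subgraphs may overlap, one of them can be saved.

\begin{theorem}[M\'atrai \cite{Matrai}]\label{thm-matrai}
The edges of every graph can be covered by three odd subgraphs.
\end{theorem}

Petru\v{s}evski and \v{S}krekovski \cite{PS19} extended Theorem~\ref{thm-matrai} to multigraphs, with some exceptions for which four subgraphs are needed. See \cite{LPY} for a refinement.

Their survey \cite{PS21} also considers list versions of these theorems. Let $L$ assign a set $L(e)$ of colors to each edge $e$ of a multigraph $G$. For a color $\alpha$, let $G_\alpha$ be the subgraph formed by the edges $e$ with $\alpha\in L(e)$. An {\em odd $L$-covering} is a choice of an odd subgraph of each $G_\alpha$ such that every edge of $G$ lies in at least one chosen subgraph. Let $\lcov(G)$ be the least $k$ such that an odd $L$-covering exists whenever all lists have size at least $k$.

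It is natural to ask how large $\lcov(G)$ can be. A recent note \cite{Note} shows that for multigraphs the list version of Theorem~\ref{thm-matrai} fails with any constant in place of three. Its construction gives the following.

\begin{theorem}[\cite{Note}]\label{thm-multi}
For every $k\ge1$, there is a multigraph $G$ with three vertices and maximum degree at most $4^k$ such that $\lcov(G)>k$.
\end{theorem}

This construction depends on parallel edges, so the question remains for simple graphs. If each $G_\alpha$ independently takes at random one of the three subgraphs given by Theorem~\ref{thm-matrai}, then an edge with a list of size $k$ is missed with probability at most $(2/3)^k$. Hence $\lcov(G)=O(\log|E(G)|)$. We know of no better general bound in the literature. Our main result replaces the logarithm by the iterated logarithm of the maximum degree.

\begin{theorem}\label{thm-main}
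There is an absolute constant $C$ such that every graph $G$ of maximum degree $\Delta\ge1$ satisfies
\[
\lcov(G)\le C\,(1+\log^*\Delta).
\]
\end{theorem}

Thus the logarithmic growth in Theorem~\ref{thm-multi} cannot occur in simple graphs. Theorem~\ref{thm-main} falls short of a constant bound, and we have not been able to prove the following.

\begin{conjecture}\label{conj}
There is a constant $C$ such that $\lcov(G)\le C$ for every graph $G$.
\end{conjecture}

The same method does give a constant bound for lists in which no color is rare at a vertex.

\begin{theorem}\label{thm-dense}
There is an absolute constant $C$ with the following property. Let $G$ be a graph of maximum degree $\Delta\ge1$, and let all lists $L(e)$ have the same size $k\ge C$. If every vertex of every $G_\alpha$ has degree greater than $\ln\Delta$ in $G_\alpha$, then $G$ has an odd $L$-covering.
\end{theorem}

Here is the idea of the proofs. As in the usual construction of a $T$-join \cite{EJ}, on which the arguments of Pyber and M\'atrai also rest, we correct parities one vertex at a time and push the error along an edge. The error finally leaves through a vertex that has been set aside, at the cost of making the color unavailable on the other edges at that vertex. We choose these vertices with the local lemma, one range of degrees at a time. A single range costs each list only a few colors. The main point is that all ranges between $D$ and $\ln D$ can be made to cost only a few colors in total.

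Section~\ref{sec-multi} recalls the multigraphs of Theorem~\ref{thm-multi}. Section~\ref{sec-lemmas} contains the lemmas, and Section~\ref{sec-proofs} the proofs of Theorems~\ref{thm-main} and~\ref{thm-dense}. Section~\ref{sec-last} explains what is missing for Conjecture~\ref{conj}.

\section{Multigraphs that need long lists}\label{sec-multi}

We include the argument of \cite{Note}, since it shows why simplicity is needed in Theorem~\ref{thm-main}.

\medskip\noindent
{\em Proof of Theorem \ref{thm-multi}.}
Take three vertices $u,v,w$ and a set of $2k-1$ colors. For each $k$-subset of the colors, add one edge $uv$ and one edge $vw$ with that subset as their list. The maximum degree is $2\binom{2k-1}{k}\le4^k$.

Suppose that an odd $L$-covering exists. An odd subgraph has even order, so no color is used both between $u$ and $v$ and between $v$ and $w$. Hence one of the two pairs uses at most $k-1$ colors. Some $k$ of the remaining colors form the list of an edge joining that pair, and this edge is not covered.\qed

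\section{Lemmas}\label{sec-lemmas}

Let $G$ be a graph in which every edge has a list of size exactly $k$. Let $H$ be the disjoint union of the graphs $G_\alpha$. Its vertices are pairs $(v,\alpha)$, which we call {\em ports}; we say that $(v,\alpha)$ lies {\em over} $v$. Each edge $e=uv$ of $G$ has $k$ {\em copies} in $H$, namely the edges $(u,\alpha)(v,\alpha)$ with $\alpha\in L(e)$. The graph $H$ is simple, and its maximum degree is at most that of $G$. An odd $L$-covering of $G$ is the same thing as an odd subgraph of $H$ containing a copy of every edge of $G$.

We use the local lemma of Erd\H{o}s and Lov\'asz \cite{EL} in the following form \cite{AS}. If each of finitely many events has probability at most $p$ and is mutually independent of all but at most $d$ of the others, and if $\mathrm{e}p(d+1)\le1$, then with positive probability none of them occurs. We also use the Chernoff bounds \cite{AS}. For a binomial random variable $X$, we have $\Pr(X\ge2\mu)\le\mathrm{e}^{-\mu/3}$ if its mean is at most $\mu$, and $\Pr(X\le\mu/2)\le\mathrm{e}^{-\mu/8}$ if its mean is at least $\mu$.

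Throughout, ``large'' means larger than a suitable absolute constant.

\subsection{Lemmas for odd subgraphs}

A pair $(S,Z)$ of disjoint sets of ports is {\em safe} if $S$ has a linear order in which every $x\in S$ is assigned one of the following:
\begin{itemize}
\item[(S1)] a neighbor $z(x)\in Z$, where distinct ports $x$ receive distinct ports $z(x)$;
\item[(S2)] a set $E_x$ of two edges that join $x$ to earlier ports of $S$.
\end{itemize}
The pair has {\em width at most $d$} if every port outside $S\cup Z$ has degree at most $d$ in $H-Z$.

\begin{lemma}\label{lem-parity}
Let $(S,Z)$ be safe, and let $M\subseteq E(H-Z)$. Suppose that $M$ contains none of the sets $E_x$, and that every port outside $S\cup Z$ is incident with at most one edge of $M$. Then some odd subgraph of $H$ contains $M$.
\end{lemma}

\noindent{\em Proof.}
Start with the edge set $M$, and treat the ports of $S$ from last to first. If the current degree of $x$ is even, add the edge $xz(x)$ in case (S1), and an edge of $E_x\setminus M$ in case (S2). This edge has not been added before, because its other end is in $Z$ or has not yet been treated.

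Subsequent steps add no edge at $x$. Hence every port of $S$ ends with odd degree. Every port of $Z$ ends with degree at most one, and so does every port outside $S\cup Z$. Deleting the isolated ports gives the required subgraph.\qed

\begin{lemma}\label{lem-finish}
Let $k\ge100$, and let $(S,Z)$ be a safe pair of width at most $k/100$. If every edge of $G$ has at least $k/2$ copies in $H-Z$, then $G$ has an odd $L$-covering.
\end{lemma}

\noindent{\em Proof.}
For each edge of $G$, independently choose one of its copies in $H-Z$ uniformly at random. Let $M$ be the set of chosen copies. Call a pair of edges of $H-Z$ {\em forbidden} if it is one of the sets $E_x$, or if its edges meet at a port outside $S\cup Z$. The two edges of a forbidden pair have the same color, so they are copies of different edges of $G$. Thus both are chosen with probability at most $4/k^2$.

Put $d=k/100$. An edge of $H-Z$ belongs to at most one set $E_x$, since $x$ must be its later end. It therefore belongs to at most $2d+1$ forbidden pairs. Consequently, the event that a given forbidden pair is chosen shares a random choice with at most $2k(2d+1)$ such events, including itself. Since
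\[
\mathrm{e}\cdot\frac4{k^2}\cdot2k(2d+1)<1,
\]
there is a choice for which $M$ contains no forbidden pair. Now apply Lemma~\ref{lem-parity}.\qed

\subsection{Lemmas for choosing the vertices to be set aside}

For a real number $D\ge1$, put $q(D)=\lfloor D^{0.05}\rfloor$. The first lemma finds vertices that have many private choices for $z(x)$.

\begin{lemma}\label{lem-seeds}
Let $D$ be large, and let $U$ be a graph of maximum degree at most $D$. There are a set $P\subseteq V(U)$ and pairwise disjoint sets $Y(x)\subseteq N_U(x)$ of size $q(D)$, for $x\in P$, such that every vertex of degree greater than $D^{0.9}$ belongs to $P$ or has at least $q(D)$ neighbors in $P$.
\end{lemma}

\noindent{\em Proof.}
Call a vertex {\em light} if its degree is at most $D^{0.8}$. Let $P_1$ be the set of vertices with at least $D^{0.9}/2$ light neighbors. Put each non-light vertex into a set $P_2$ independently with probability $D^{-0.3}$. We require the following.
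\begin{itemize}
\item[(a)] Every vertex has at most $2D^{0.7}$ neighbors in $P_2$.
\item[(b)] Every vertex with at least $D^{0.9}/2$ non-light neighbors has at least $D^{0.6}/4$ neighbors in $P_2$.
\end{itemize}
By the Chernoff bounds, each requirement fails at a given vertex with probability at most $\exp(-D^{0.6}/16)$. Each of these events shares a random choice with at most $2D^2$ events. By the local lemma, we can fix $P_2$ satisfying (a) and (b).

Put $P=P_1\cup P_2$. A vertex of degree greater than $D^{0.9}$ either lies in $P_1$ or, by (b), has at least $q(D)$ neighbors in $P_2$.

For $Q\subseteq P$, let $N(Q)$ be the union of the neighborhoods of its vertices. If $Q\subseteq P_1$, then counting its edges to light vertices gives $|N(Q)|\ge|Q|D^{0.1}/2$. If $Q\subseteq P_2$, then the same inequality follows from (a), since each vertex of $Q$ has degree greater than $D^{0.8}$. Hence every $Q\subseteq P$ satisfies
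\[
|N(Q)|\ge|Q|D^{0.1}/4\ge q(D)|Q|.
\]
Hall's theorem, applied with $q(D)$ copies of each vertex of $P$, gives the sets $Y(x)$.\qed

\medskip
The second lemma makes the choices. From now on, let $t=10^4$.

\begin{lemma}\label{lem-select}
Let $D$ be large. Let $\mathcal Y$ be a finite family of pairwise disjoint sets, each of size between $q(D)/2$ and $q(D)$. Let $\mathcal A$ be a finite family of sets, each of size at most $D^3$, such that every element of $\bigcup\mathcal Y$ lies in at most $D^5$ members of $\mathcal A$. Then there is a set $W$, consisting of one element from each member of $\mathcal Y$, such that
\[
|W\cap A|\le t+|A|D^{-0.048}\qquad\text{for every }A\in\mathcal A.
\]
\end{lemma}

\noindent{\em Proof.}
Choose the elements independently and uniformly. Any $h$ distinct elements are all chosen with probability at most $(2/q(D))^h\le(3D^{-0.05})^h$. Fix $A\in\mathcal A$, and let $h$ be the least integer greater than $t+|A|D^{-0.048}$. Then
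\[
\Pr(|W\cap A|\ge h)
\le\Bigl(\frac{\mathrm{e}|A|}{h}\cdot3D^{-0.05}\Bigr)^h
\le(3\mathrm{e}D^{-0.002})^h
\le D^{-0.001h}\le D^{-10}.
\]
This event shares a random choice with at most $D^3\cdot q(D)\cdot D^5\le D^9$ others. The local lemma completes the proof.\qed

\section{Proofs of Theorems}\label{sec-proofs}

\subsection{Reducing the width from $D$ to $\ln D$}

Both theorems follow from the next lemma.

\begin{lemma}\label{lem-step}
Let $k$ be large, let $D>\sqrt k$, and let $(S,Z)$ be a safe pair of width at most $D$. Put $D_i=D^{0.95^i}$, and let $r$ be the least positive integer with $D_r\le\max\{\sqrt k,\ln D\}$. Then there is a safe pair $(S',Z')$ with $S\subseteq S'$ and $Z\subseteq Z'$ such that
\begin{itemize}
\item[{\rm(i)}] every port outside $S'\cup Z'$ has degree at most $D_r$ in $H-Z$;
\item[{\rm(ii)}] for every edge of $G$, the number of its copies that lie in $H-Z$ but not in $H-Z'$ is at most
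\[
200t+2k\sum_{i=0}^{r-1}D_i^{-0.048}.
\]
\end{itemize}
\end{lemma}

\noindent{\em Proof.}
Put $H_0=H-Z$, $q_i=q(D_i)$ and $s_i=\lfloor D_i^{0.04}\rfloor$. For $0\le i<r$, we have $D_i>\sqrt k$ and $D_i>\ln D$. Also $r\le21\ln\ln D$. Since $k$, and hence $D$, is large, it follows that
\begin{equation}\label{eq-room}
k<D_i^2,\qquad r\le D_i,\qquad q_i\ge s_i\ge4r(t+1)
\qquad(0\le i<r).
\end{equation}
We first make a plan for all $r$ rounds. Only afterwards do we choose the new ports of $Z'$.

\medskip\noindent
{\bf Step 1}~{\em The plan.}
\medskip

We build an ordered set of {\em planned} ports of $H_0$, starting with $S$ in its given order. At the beginning of round $i$, every unplanned port will have degree at most $D_i$ in $H_0$. This holds for $i=0$ by hypothesis.

In round $i$, where $0\le i<r$, let $U_i$ be the subgraph of $H_0$ induced by the unplanned ports. Apply Lemma~\ref{lem-seeds} to $U_i$ with $D_i$, obtaining a set $P_i$ and sets $Y(x)$ for $x\in P_i$. Call the ports of $P_i$ the {\em seeds} of round $i$, and append them to the planned ports. Then, as long as some unplanned port $x$ has at least $s_i$ planned neighbors in $H_0$, let $T(x)$ be a set of $s_i$ such neighbors and append $x$. Call such a port a {\em follower} of round $i$.

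A port that remains unplanned has fewer than $s_i\le q_i$ planned neighbors. By Lemma~\ref{lem-seeds}, its degree in $U_i$ is at most $D_i^{0.9}$. Its degree in $H_0$ is therefore at most $D_i^{0.9}+s_i\le D_{i+1}$, as required.

\medskip\noindent
{\bf Step 2}~{\em Rivals.}
\medskip

For an edge $e$ of $G$, let $A_e$ be the set of ends of the copies of $e$ in $H_0$. Thus $|A_e|\le2k$. Two distinct ports are {\em rivals} if they lie over the same vertex of $G$ and belong to a common set $A_e$. A port of $U_i$ belongs to at most $D_i$ sets $A_e$, so it has at most $kD_i$ rivals.

For a seed $x$, let $B(x)$ be the set of all rivals of ports in $Y(x)$. If $x$ is a seed of round $j$ and $j\ge i+100$, then
\begin{equation}\label{eq-shadow}
|B(x)|\le q_jkD_j\le D_j^{3.05}\le D_i^{0.048},
\end{equation}
because $0.95^{100}<0.006$. The ports of $Y(x)$ all have the same color, so they lie over distinct vertices of $G$. Hence any port is a rival of at most one member of $Y(x)$.

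\medskip\noindent
{\bf Step 3}~{\em The choices.}
\medskip

For $i=0,1,\ldots,r-1$ in turn, we choose a set $W_i$ consisting of one port $z(x)\in Y(x)$ for each seed $x$ of round $i$. A port is {\em available in round $i$} if it belongs to no $W_h$ with $h<i$, and is not a rival of a port in any $W_h$ with $h\le i-100$. Only available ports will be chosen.

Let $\mathcal A_i$ consist of the following sets:
\begin{itemize}
\item[(1)] $A_e$, for every edge $e$ of $G$;
\item[(2)] $T(x)$, for every follower $x$ of a round $j\ge i$;
\item[(3)] $Y(x)$, for every seed $x$ of a round $j>i$;
\item[(4)] $B(x)$, for every seed $x$ of a round $j\ge i+100$.
\end{itemize}
We shall ensure that
\begin{equation}\label{eq-test}
|W_i\cap A|\le t+|A|D_i^{-0.048}\qquad(A\in\mathcal A_i).
\end{equation}
The sets in (2), (3) and (4) have size at most $D_i^{0.048}$. Indeed, their sizes are at most $D_i^{0.04}$ in (2) and $D_{i+1}^{0.05}=D_i^{0.0475}$ in (3), and (\ref{eq-shadow}) applies to (4). So (\ref{eq-test}) implies that $W_i$ meets each of them in at most $t+1$ ports.

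Suppose that $W_0,\ldots,W_{i-1}$ have been chosen and satisfy (\ref{eq-test}). Let $x$ be a seed of round $i$. Each earlier round has chosen at most $t+1$ ports of $Y(x)$, by (3). Each round $h\le i-100$ has chosen at most $t+1$ ports of $B(x)$, by (4), and each of these is a rival of at most one member of $Y(x)$. By (\ref{eq-room}), the number of unavailable ports of $Y(x)$ is thus at most
\[
2r(t+1)\le q_i/2.
\]

Let $\mathcal Y_i$ be the family of the available parts of these sets $Y(x)$. We check the remaining hypotheses of Lemma~\ref{lem-select}. Every member of $\mathcal A_i$ has size at most $D_i^3$, since $2k\le D_i^3$. A port of $\bigcup\mathcal Y_i$ lies in $U_i$, and so has degree at most $D_i$ in $H_0$. It belongs to at most $D_i$ sets in (1) and at most $D_i$ sets in (2). The sets $Y(x)$ of any one round are disjoint, so it belongs to at most $r$ sets in (3). Applying the same observation to each of its rivals shows that it belongs to at most $kD_ir$ sets in (4). The total is at most $D_i^5$ by (\ref{eq-room}). Lemma~\ref{lem-select} now gives $W_i$ satisfying (\ref{eq-test}).

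\medskip\noindent
{\bf Step 4}~{\em Verification.}
\medskip

Put $W=W_0\cup\cdots\cup W_{r-1}$ and $Z'=Z\cup W$. Let $S'$ be the set of planned ports outside $W$, in the order of Step~1. Since $W_i\subseteq V(U_i)$, the set $W$ avoids $S$. Hence $S\subseteq S'$, and the ports of $S$ keep their assignments.

Each seed $x\in S'$ satisfies (S1) with the port $z(x)$. These ports are distinct and lie outside $Z$: the sets $Y(x)$ of one round are disjoint, and a port chosen earlier is unavailable.

Let $x\in S'$ be a follower of round $j$. The ports of $T(x)$ are planned by the end of round $j$, so no $W_i$ with $i>j$ meets $T(x)$. By (2) and (\ref{eq-room}),
\[
|T(x)\setminus W|\ge s_j-r(t+1)\ge2.
\]
The ports of $T(x)\setminus W$ belong to $S'$ and precede $x$, so $x$ satisfies (S2). Thus $(S',Z')$ is safe.

A port outside $S'\cup Z'$ is unplanned at the end of Step~1, which gives (i).

For (ii), let $e=uv$ be an edge of $G$. The number of its copies in $H-Z$ but not in $H-Z'$ is at most $|W\cap A_e|$. Any two ports of $A_e$ over $u$ are rivals. By the definition of availability, all ports of $W\cap A_e$ over $u$ were therefore chosen within $100$ consecutive rounds. The same holds over $v$. Hence at most $200$ of the sets $W_i$ meet $A_e$. By (\ref{eq-test}), each such $W_i$ meets it in at most $t+2kD_i^{-0.048}$ ports. Summing proves (ii).\qed

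\subsection{Proof of Theorem~\ref{thm-main}}

{\em Proof.}
Let $C$ be a large integer, and put $k=C(1+\log^*\Delta)$. By discarding colors, we may assume that all lists have size exactly $k$.

Start with the safe pair $(\emptyset,\emptyset)$ and $D=\Delta$. As long as $D>\sqrt k$, apply Lemma~\ref{lem-step} and replace $D$ by $D_r$. By (i), the current pair always has width at most $D$. Every application other than the last replaces $D$ by a number at most $\ln D$. Hence there are at most $1+\log^*\Delta$ applications.

The numbers $D_i$ that occur in the sums in (ii), over all applications, are distinct terms of the sequence $\Delta^{0.95^j}$, and all exceed $\sqrt k$. Since $k$ is large, their powers $D_i^{-0.048}$ at least double from one term to the next. The sum of these powers is therefore at most $2k^{-0.024}$.

Let $(S,Z)$ be the final pair. For each edge of $G$, the number of its copies outside $H-Z$ is at most
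\[
200t\,(1+\log^*\Delta)+4k^{0.976}\le k/2,
\]
provided that $C$ is large enough. The width is at most $\sqrt k\le k/100$. By Lemma~\ref{lem-finish}, $G$ has an odd $L$-covering.\qed

\subsection{Proof of Theorem~\ref{thm-dense}}

{\em Proof.}
Let $C$ be large. If $\Delta\le\sqrt k$, then Lemma~\ref{lem-finish} applies to $(\emptyset,\emptyset)$. Otherwise, apply Lemma~\ref{lem-step} once to this pair with $D=\Delta$, obtaining $(S',Z')$.

If $D_r\le\sqrt k$, then $(S',Z')$ has width at most $\sqrt k$. If not, then $D_r\le\ln\Delta$. In that case every port has degree greater than $D_r$ in $H$, so (i) shows that there is no port outside $S'\cup Z'$.

In both cases the width is at most $k/100$. Estimating the sum in (ii) as above, each edge has at most $200t+4k^{0.976}\le k/2$ copies outside $H-Z'$. Lemma~\ref{lem-finish} completes the proof.\qed

\section{Toward Conjecture \ref{conj}}\label{sec-last}

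Some vertices have to be set aside. If a component of $G_\alpha$ has odd order, then every odd subgraph of it misses a vertex, and hence misses all edges at that vertex. Any proof of Conjecture~\ref{conj} must choose these vertices so that no edge is missed in all its colors.

The factor $\log^*\Delta$ in our proof comes from the last inequality in (\ref{eq-room}). A set $Y(x)$ may lose a bounded number of candidates to each earlier round, so its size must exceed a constant multiple of the number of rounds. This is why the width is reduced in several applications of Lemma~\ref{lem-step}. Each application may cost an edge a few more colors, and we do not know how to prevent these costs from accumulating.

Finally, Lemma~\ref{lem-parity} corrects a parity by adding an edge that may already be covered in another color. Our proof therefore gives no bound for the list version of Pyber's theorem, in which each edge must receive exactly one color. The multigraphs of Theorem~\ref{thm-multi} show that this version is also unbounded for multigraphs \cite{Note}. We do not know whether it is bounded for simple graphs.

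\begin{thebibliography}{9}

\bibitem{AS}
N.~Alon and J.~H.~Spencer, {\em The Probabilistic Method}, 4th ed., Wiley, 2016.

\bibitem{EJ}
J.~Edmonds and E.~L.~Johnson, Matching, Euler tours and the Chinese postman, {\em Math. Programming} {\bf 5} (1973), 88--124.

\b````
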